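# Sharp thresholds for monotone rules with many outcomes: optimal bounds in all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:[q]^n\to[q]$ be monotone, with independent inputs of law $\mu$. We study the volume of the set of $\mu$ for which no outcome has probability above $1-\varepsilon$. For rules with a transitive symmetry group, the largest possible volume is $\Theta(\min\{1,q\log(1/\varepsilon)/\log n\})$, with absolute constants. For $q$-edge-coloured graphs on $N$ vertices it is $\Theta(\min\{1,q\log(1/\varepsilon)/\log^2N\})$, and we also determine its order for hypergraphs. Without any symmetry, and for fixed $q$, we show that a sequence of rules has a sharp threshold exactly when the largest power index of a voter tends to zero.

## 1. Introduction

Let $q\ge2$. For $x\in[q]^n$, let $x^{i\to b}$ be $x$ with its $i$th coordinate replaced by $b$. Following Kalai and Mossel [KM], a rule $f:[q]^n\to[q]$ is **monotone** if $f(x)=a$ implies $f(x^{i\to a})=a$ for every $i$.

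Let $\Delta$ be the simplex of probability vectors on $[q]$, with vertices $e_1,\dots,e_q$, and let $\gamma$ be normalized Lebesgue measure on $\Delta$. Put
$$F_a(\mu)=\mathbb P_{x\sim\mu^{\otimes n}}[f(x)=a],\qquad u(\mu)=1-\max_aF_a(\mu),\qquad U_\varepsilon=\{\mu:u(\mu)\ge\varepsilon\}.$$
The **undecided set** $U_\varepsilon$ contains the threshold windows $\{\varepsilon\le F_a\le1-\varepsilon\}$ of all outcomes $a$.

We consider two symmetry classes, each with an exponent $s$ and a scale $\Lambda$.

* **(T)** The function is invariant under a transitive group of permutations of its $n\ge2$ coordinates. Here $s=0$ and $\Lambda=\log n$.
* **(H$_r$)** The coordinates are the $r$-subsets of $[N]$, where $N>r\ge2$, and the function is invariant under all permutations of $[N]$. Here $s=1/(r-1)$ and $\Lambda=(\log N)^{1+s}$. For edge-coloured graphs, $\Lambda=\log^2N$.

The letters $c,C$ denote positive constants that may change from line to line. They depend only on $r$ in case (H$_r$) and are otherwise absolute. In particular, they never depend on $q$.

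### Previous results

For $q=2$, Friedgut and Kalai [FK] proved that the threshold window in class (T) has length $O(\log(1/\varepsilon)/\log n)$. For general $q$, Kalai and Mossel [KM] proved
$$\gamma(\varepsilon\le F_a\le1-\varepsilon)\le C(q)\log\frac{1-\varepsilon}{\varepsilon}\cdot\frac{\log\log n}{\log n}.$$
Lepsveridze and Lin [LL] removed the factor $\log\log n$ and showed that $1/\log n$ is the right order for fixed $q$ and $\varepsilon$. Neither paper determines the dependence on $q$. Tracking constants in the argument of [LL] gives $C(q)=O(q\log q)$ for one outcome, and their union bound over outcomes costs another factor $q$. For coloured graphs their theorem gives $O_{q,\varepsilon}(1/\log N)$.

Two further lines of work concern $q=2$.

* Improving on Bourgain and Kalai [BK], two preprints of OpenAI [O1, O2] prove the width bound $O(\log(1/\varepsilon)/\Lambda)$ for Boolean graph and hypergraph properties.
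* Kalai [Ka] characterized sharp thresholds by the vanishing of Shapley–Shubik indices. Kalai and Lifshitz [KL] proved the width bound $O(\log(1/\varepsilon)/\log(1/\tau))$ when all indices are at most $\tau$.

### New results

**Theorem 1.** *Fix one of the classes (T), (H$_r$), and let $q\ge2$.*

*(a) Every monotone rule in the class satisfies, for $0<\varepsilon\le1/2$,*
$$\gamma(U_\varepsilon)\le C\,\frac{q\log(1/\varepsilon)}{\Lambda}.$$

*(b) For every $n\ge C$ (respectively $N\ge C$), some monotone rule in the class satisfies, for all $0<\varepsilon\le1/3$,*
$$\gamma(U_\varepsilon)\ge\gamma(\varepsilon\le F_1\le1-\varepsilon)\ge c\min\Big\{1,\frac{q\log(1/\varepsilon)}{\Lambda}\Big\}.$$

Thus transitivity forces a sharp threshold if and only if $q=o(\log n)$, and graph symmetry does so if and only if $q=o(\log^2N)$. Already for three colours, Theorem 1 improves the bound for graph properties from $1/\log N$ to the optimal $1/\log^2N$.

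Kalai and Mossel close their paper by asking for general conditions for sharp thresholds over larger alphabets. We give a necessary and sufficient one. Define
$$V_i(x)=\{f(x^{i\to b}):b\in[q]\},\qquad I_i(\mu)=\mathbb E_\mu|V_i|-1,\qquad I=\sum_iI_i,\qquad \psi_i=\frac1{q-1}\int I_i\,d\gamma .$$
So $V_i(x)$ is the set of outcomes that voter $i$ can bring about. For $q=2$, $\psi_i$ is the Shapley–Shubik index, by Owen's formula [Ow]. We will see that $\sum_i\psi_i\le1$ for monotone rules, so $\psi_i\le1/n$ in class (T).

**Theorem 2.** *Let $f$ be any monotone rule with $\max_i\psi_i\le\tau$, where $0<\tau<1$. Then for $0<\varepsilon\le1/2$,*
$$\gamma(U_\varepsilon)\le C\,\frac{q^2\log(1/\varepsilon)}{\log(1/\tau)}.$$
*For fixed $q$, a sequence of monotone rules has $\gamma(U_\varepsilon)\to0$ for every $\varepsilon>0$ if and only if $\max_i\psi_i\to0$.*

Call $f$ **fair** if it commutes with all permutations of $[q]$.

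**Theorem 3.** *Let $f$ be monotone and in class (T) or (H$_r$). Put $\kappa=\Lambda/(\log q)^{1+s}$.*

*(a) If $f$ is fair and $\mu_a\ge\max_{b\ne a}\mu_b+\delta$ with $\delta>0$, then $1-F_a(\mu)\le(q-1)e^{-c\kappa\delta}$.*

*(b) For every $a$ and $0<\varepsilon<1/2$, we have $\gamma(\varepsilon\le F_a\le1-\varepsilon)\le Cq\kappa^{-1}\log\frac{1-\varepsilon}{\varepsilon}$.*

Part (a) sharpens the Condorcet jury theorem of [KM]. A margin of order $1/\log n$ for fixed $q$ is asserted in a remark in [LL]; our bound is explicit in $q$ and uniform up to the boundary of $\Delta$. Part (b) retains the decay of the earlier bounds as $\varepsilon\to1/2$. We do not claim that the dependence on $q$ in Theorems 2 and 3 is optimal.

### Method

The proofs in [KM, LL] treat one outcome at a time and use only its monotonicity. We use all outcomes together, through an integration by parts on $\Delta$ (Proposition 4).

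The second ingredient is an influence inequality for graph and hypergraph properties over arbitrary finite probability spaces (Theorem 5). It combines the vertex-block restriction of [O1, O2] with a bound on negative moments of the Efron–Stein degree (Lemma 6). That bound is independent of the underlying probability space, and it replaces the two-point Fourier estimate of those papers.

## 2. An integral inequality on the simplex

In this section $f$ is monotone, and no symmetry is assumed. Put $F_a^i(\mu)=\mathbb P_\mu[f(x^{i\to a})=a]$.

Write $\mu\preceq_a\nu$ if $\nu_b\le\mu_b$ for all $b\ne a$. In that case a sample from $\nu^{\otimes n}$ can be obtained from a sample from $\mu^{\otimes n}$ by changing some coordinates to $a$. Hence
$$F_a\text{ and }F_a^i\text{ are nondecreasing for }\preceq_a.\tag{1}$$

Let $D_b$ denote differentiation at $\mu$ in the direction $e_b-\mu$. As in the Margulis–Russo formula, the product rule gives
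$$D_bF_a=\sum_i\big(\mathbb P_\mu[f(x^{i\to b})=a]-F_a\big).$$
By monotonicity, $f(x^{i\to b})=a$ implies $f(x^{i\to a})=a$. In particular $F_a^i=\mathbb P_\mu[a\in V_i]\ge F_a$. We obtain
$$D_bF_a\le D_aF_a,\qquad I_i=\sum_a(F_a^i-F_a),\qquad I=\sum_aD_aF_a.\tag{2}$$

Let $\gamma_b$ be the uniform probability measure on the face $\{\mu_b=0\}$. Every Lipschitz function $H$ on $\Delta$ satisfies
$$\int D_bH\,d\gamma=(q-1)\Big(\int H\,d\gamma-\int H\,d\gamma_b\Big).\tag{3}$$
Indeed, $\gamma$ is the law of $(1-t)\nu+te_b$, where $\nu\sim\gamma_b$ and $t$ independently has density $(q-1)(1-t)^{q-2}$ on $[0,1]$. In these coordinates $D_b=(1-t)\partial_t$, and (3) is integration by parts in $t$.

By (2) and (3), $\int I\,d\gamma\le q-1$, that is, $\sum_i\psi_i\le1$. We need a weighted form of this bound.

**Proposition 4.** *For every monotone rule and $0<\varepsilon\le1/2$,*
$$\int\frac{I}{\max(u,\varepsilon)}\,d\gamma\le2(q-1)\log\frac{e}{2\varepsilon}.$$

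*Proof.* For $0\le v\le1/2$ put
$$\xi(v)=\int_0^v\frac{dt}{\max(t,\varepsilon)},\qquad \chi(v)=\frac{\xi(v)}v,\qquad \chi(0)=\frac1\varepsilon .$$
Let $\lambda=2\xi(1/2)=2\log(e/(2\varepsilon))\ge2$. The function $\xi$ is concave, $C^1$, and linear near $0$. So $\chi$ is $C^1$ and $\chi'\le0$.

Define $H_1,\dots,H_q$ on $\Delta$ as follows.

* Where $\max_aF_a\le1/2$, set $H_b=\lambda F_b$ for all $b$.
* Where $F_a>1/2$, so that $u=1-F_a$, set $H_a=\lambda-\xi(u)$ and $H_b=\chi(u)F_b$ for $b\ne a$.

The formulas agree when $F_a=1/2$. So the $H_b$ are Lipschitz. They are also nonnegative and sum to $\lambda$. By (3),
$$\int\sum_bD_bH_b\,d\gamma\le(q-1)\lambda .$$
It remains to show that $\sum_bD_bH_b\ge I/\max(u,\varepsilon)$ almost everywhere. Each $F_a$ is a polynomial with values in $\{0,1\}$ at the vertices of $\Delta$. Its level sets at values in $(0,1)$ are therefore null.

Where $\max_aF_a<1/2$, we have $u>1/2$, and $\sum_bD_bH_b=\lambda I\ge I/u$.

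Where $F_a>1/2$, put $Y=\sum_{b\ne a}D_bF_b$. By (2), for every $b$,
$$D_bu=\sum_{b'\ne a}D_bF_{b'}\le Y .$$
Since $\chi'\le0$ and $\sum_{b\neq a}F_b=u$,
$$\sum_{b\ne a}D_bH_b=\chi(u)Y+\chi'(u)\sum_{b\ne a}F_b\,D_bu\ \ge\ \big(\chi(u)+u\chi'(u)\big)Y=\xi'(u)Y.$$
Also $D_aH_a=\xi'(u)D_aF_a$. Adding these gives $\sum_bD_bH_b\ge\xi'(u)I=I/\max(u,\varepsilon)$. ∎

## 3. Influences over an arbitrary alphabet

Let $(\Omega,\mu)$ be a finite probability space and let $g:\Omega^n\to\{0,1\}$. No monotonicity is assumed in this section.

Write $g=\sum_{S\subseteq[n]}g_S$ for the orthogonal Efron–Stein decomposition, characterized by $\mathbb E[g\mid x_R]=\sum_{S\subseteq R}g_S$ for all $R\subseteq[n]$ (see [OD, Chapter 8]). Let $h_i=\mathbb E[g\mid x_{[n]\setminus\{i\}}]$. This is the mean of $g$ on the *$i$-fibre* $\{x^{i\to b}:b\in\Omega\}$. For $s\in[0,1]$ define
$$\phi_s(h)=\sum_{\ell\ge0}(\ell+1)^s\min\{h,1-h,2^{-\ell}\},\qquad J_i(g)=\mathbb E\,\phi_s(h_i),\qquad J(g)=\sum_iJ_i(g).$$
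The function $\phi_s$ is continuous and concave on $[0,1]$, vanishes at $0$ and $1$, and satisfies $h(1-h)\le\phi_s(h)\le4$. Therefore
$$J_i(g)\le4\,\mathbb P[g\text{ is nonconstant on the }i\text{-fibre}],\tag{4}$$
$$\operatorname{Var}g\le\sum_S|S|\,\|g_S\|_2^2=\sum_i\mathbb E\,h_i(1-h_i)\le J(g).\tag{5}$$

**Theorem 5.** *If $g$ is in class (T) or (H$_r$), and $J$ is defined with the corresponding $s$, then $\operatorname{Var}g\le CJ(g)/\Lambda$.*

Case (T) is known: it follows from Keller's entropy form [Ke] of the theorem of Bourgain, Kahn, Kalai, Katznelson and Linial [BKKKL]. By (4), case (H$_r$) extends the influence bounds of [O1, O2] from two-point spaces to all finite probability spaces.

**Lemma 6.** *Let $s\in[0,1]$ and $0<\eta<1$. If $J_i(g)\le\eta$ for every $i$, then*
$$\mathcal N(g):=\sum_{S\ne\emptyset}\frac{\|g_S\|_2^2}{|S|^s}\le\frac{C\,J(g)}{(\log(1/\eta))^{1+s}}.$$

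*Proof.* We show that for every $g$ and every real $m>0$,
$$\mathcal N(g)\le2m^{-1-s}J(g)+3^{m+1}\sum_iJ_i(g)^{3/2}.\tag{6}$$
The lemma follows by taking $3^m=\eta^{-1/4}$, since the last term is then at most $3\eta^{1/4}J(g)$. We use dyadic discretization and shifting as in [BKKKL, Fr, Ke], together with the observation that shifting cannot decrease $\mathcal N$.

*Step 1: dyadic spaces.* By inclusion–exclusion, both sides of (6) are determined by the laws of the variables $\mathbb E[g\mid x_R]$, and both are continuous in $\mu$. So we may assume that all atoms have dyadic rational mass. Splitting atoms, we may then assume that $\Omega=\{0,\dots,2^d-1\}$ with the uniform measure.

*Step 2: shifting.* The $j$-shift rearranges the values of $g$ increasingly along every $j$-fibre. We claim that it does not decrease $\mathbb E\,\varphi(\mathbb E[g\mid x_R])$, for any $R\subseteq[n]$ and any convex $\varphi$.

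If $j\notin R$, the conditional expectation is unchanged. If $j\in R$, fix $x_{R\setminus\{j\}}$. The conditional expectation, viewed as a vector indexed by $x_j$, is then an average of the value vectors of $j$-fibres. The sum of its $k$ largest entries is at most the average of the corresponding sums for those fibres. After the shift equality holds, and the total is unchanged. So the new vector majorizes the old one, and the claim follows from Karamata's inequality.

Taking $\varphi=-\phi_s$ shows that a shift does not increase any $J_i$. A shift preserves $\mathbb Eg$, so taking $\varphi(t)=t^2$ shows that it does not decrease any $\operatorname{Var}\mathbb E[g\mid x_R]$. Let $R_t$ contain each coordinate independently with probability $e^{-t}$. For $s>0$,
$$\mathcal N(g)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\sum_{S\ne\emptyset}e^{-t|S|}\|g_S\|_2^2\,dt=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\,\mathbb E_{R_t}\operatorname{Var}\mathbb E[g\mid x_{R_t}]\,dt .$$
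Hence a shift does not decrease $\mathcal N$. For $s=0$, $\mathcal N(g)=\operatorname{Var}g$ is unchanged.

Every shift that changes $g$ increases $\sum_xg(x)\sum_jx_j$. After finitely many shifts we may therefore assume that $g$ is nondecreasing in every coordinate.

*Step 3: high Walsh degrees.* Write $x_i$ in binary digits $x_{i,1},\dots,x_{i,d}$, most significant first. Let $\hat g(W)$, for $W\subseteq[n]\times[d]$, be the Walsh coefficients of $g$ in these digits. Let $k_i(W)$ be the largest $\ell$ with $(i,\ell)\in W$, or $0$ if there is none. Put $S(W)=\{i:k_i(W)>0\}$. Then
$$\mathcal N(g)=\sum_{W\ne\emptyset}|S(W)|^{-s}\hat g(W)^2 .$$

The sum $\sum_{W:k_i(W)>\ell}\hat g(W)^2$ vanishes for $\ell\ge d$. For $\ell<d$ it is the expected conditional variance of $g$ given the other coordinates and the first $\ell$ digits of $x_i$. These digits cut each $i$-fibre into $2^\ell$ intervals, and $g$ is nonconstant on at most one of them. If $g$ has mean $\theta$ on that interval, the fibre contributes $2^{-\ell}\theta(1-\theta)$. Moreover $2^{-\ell}\theta\le h_i$ and $2^{-\ell}(1-\theta)\le1-h_i$. Thus
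$$\sum_{W:k_i(W)>\ell}\hat g(W)^2\le\mathbb E\min\{h_i,1-h_i,2^{-\ell}\}.$$
Since $k^{1+s}\le2\sum_{\ell=0}^{k-1}(\ell+1)^s$, it follows that
$$\sum_Wk_i(W)^{1+s}\hat g(W)^2\le2J_i(g).$$

If $|W|>m$, then $\sum_ik_i(W)>m$, and Hölder's inequality gives
$$|S(W)|^{-s}\le m^{-1-s}\sum_ik_i(W)^{1+s}.$$
So the sets with $|W|>m$ contribute at most $2m^{-1-s}J(g)$ to $\mathcal N(g)$.

*Step 4: low Walsh degrees.* By Bonami's hypercontractive inequality, every real function $v$ on a uniform discrete cube satisfies $\sum_{|W|\le m}\hat v(W)^2\le3^m\|v\|_{4/3}^2$ (see [OD, Chapter 9]). Apply this to $v=g-h_i$, whose expansion consists of the terms of $g$ with $k_i(W)>0$. We have
$$\mathbb E|v|^{4/3}\le\mathbb E|v|=2\,\mathbb E\,h_i(1-h_i)\le2J_i(g).$$
Summing over $i$, the sets with $0<|W|\le m$ contribute at most $3^m\sum_i(2J_i(g))^{3/2}$. This proves (6). ∎

*Proof of Theorem 5.* Suppose first that $g$ is invariant under a permutation group whose orbits on the coordinates all have size at least $M\ge2$. Then
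$$\mathcal N(g)\le CJ(g)/(\log M)^{1+s}.\tag{7}$$
Indeed, if $J(g)\le\sqrt M$, then $J_i(g)\le J(g)/M\le M^{-1/2}$ and Lemma 6 applies. Otherwise $\mathcal N(g)\le1\le J(g)/\sqrt M$. Taking $s=0$ and $M=n$ proves case (T).

For (H$_r$) we use the restriction introduced in [O1, O2]. Put $M=\lfloor\sqrt N\rfloor$. Bounded $N$ is covered by (5), so assume $M>r$. Let $B$ be a uniformly random $M$-subset of $[N]$, and let $E_B$ be the set of $r$-sets meeting $B$. Fix values $z$ for the coordinates outside $E_B$, and let $g^z$ be the restricted function.

Permutations supported on $B$ fix each coordinate outside $E_B$, so they preserve $g^z$. Their orbits on $E_B$ have sizes $\binom Mj\ge M$, where $1\le j\le r$. So (7) applies to every $g^z$.

For $S'\subseteq E_B$ we have $(g^z)_{S'}=\sum_{S:S\cap E_B=S'}g_S(\cdot,z)$. By orthogonality,
$$\mathbb E_z\|(g^z)_{S'}\|_2^2=\sum_{S:S\cap E_B=S'}\|g_S\|_2^2.$$
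Also $\mathbb E_zJ_i(g^z)=J_i(g)$ for $i\in E_B$, and each coordinate lies in $E_B$ with probability at most $rM/N$. Averaging (7) over $z$ and $B$ gives
$$\sum_S\|g_S\|_2^2\;\mathbb E_B\big[|S\cap E_B|^{-s};\ S\cap E_B\ne\emptyset\big]\le C\,\frac MN\cdot\frac{J(g)}\Lambda .\tag{8}$$

Let $S\ne\emptyset$, and let $v$ be the number of vertices covered by members of $S$. Suppose $v\le\sqrt N/2$. The probability that $B$ contains exactly one of these vertices is at least
$$v\frac MN\Big(1-v\frac MN\Big)\ge\frac{vM}{2N}.$$
On this event $1\le|S\cap E_B|\le v^{r-1}$, so $|S\cap E_B|^{-s}\ge1/v$. The expectation in (8) is therefore at least $M/(2N)$, and these sets $S$ contribute at most $CJ(g)/\Lambda$ to $\operatorname{Var}g$.

The remaining sets have $|S|\ge v/r>\sqrt N/(2r)$. By (5), they contribute at most $2rJ(g)/\sqrt N\le CJ(g)/\Lambda$. ∎

## 4. Proof of Theorem 1

### The upper bound

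Let $g_a=\mathbf 1[f=a]$. This function is nonconstant on the $i$-fibre through $x$ exactly when $a\in V_i(x)$ and $|V_i(x)|\ge2$. By (4),
$$\sum_aJ_i(g_a)\le4\,\mathbb E\big[|V_i|;\ |V_i|\ge2\big]\le8I_i.\tag{9}$$
On the other hand,
$$\sum_a\operatorname{Var}g_a=1-\sum_aF_a^2\ge u.\tag{10}$$
Summing Theorem 5 over $a$ gives $I\ge c\Lambda u$ throughout $\Delta$. So the nonnegative integrand in Proposition 4 is at least $c\Lambda$ on $U_\varepsilon$. Since $\log(e/(2\varepsilon))\le2\log(1/\varepsilon)$, part (a) follows. ∎

### The lower bound

We build a rule whose window contains a slab of width about $\log(1/\varepsilon)/\Lambda$ along part of the hyperplane $\mu_1=\mu_2$. The factor $q$ appears because $\mu_1-\mu_2$ is typically of order $1/q$. The score used below is a variant of the tribes [BL] and clique [FK] examples. We compare it with a cutoff that depends on the votes, in order to cancel the larger fluctuations caused by the other colours.

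*A score.* We first choose a tuple of $w\le C\Lambda$ distinct coordinates whose orbit $\mathcal K$ under the symmetry group satisfies $|\mathcal K|(2/3)^w\le1/20$.

* In class (T), use the cyclic group and $w=\lceil\log(20n)/\log(3/2)\rceil$. Here $|\mathcal K|=n$.
* In class (H$_r$), list the $w=\binom kr$ coordinates inside a set of $k=\lceil C(\log N)^{1/(r-1)}\rceil$ vertices. Here $|\mathcal K|\le N^k$, and a large enough $C$ works.

For $y\in\{0,1\}^n$ define
$$\omega(y)=\max_{(i_1,\dots,i_w)\in\mathcal K}\ \sum_{j=1}^w2^jy_{i_j}.$$
This function is invariant and nondecreasing. Let $\mathbb P_p$ be the product Bernoulli$(p)$ measure. Let $\theta(p)$ be the largest integer with $\mathbb P_p[\omega\ge\theta(p)]\ge1/2$; it is nondecreasing in $p$. Put $Q(p,z)=\mathbb P_p[\omega\ge\theta(z)]$.

A given value of $\omega$ forces a given binary pattern on some tuple of $\mathcal K$. For $p\in[1/3,2/3]$ it therefore has probability at most $1/20$, and so
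$$0.5\le Q(p,p)\le0.55 .\tag{11}$$
Whenever $\omega\ge\theta(z)$ holds, it is witnessed by at most $w$ ones. Retaining each one independently with probability $p/p'$ shows that $Q(p,z)\ge(p/p')^wQ(p',z)$ for $p\le p'$. Hence, for $1/3\le p\le p'\le 1$,
$$e^{-3w(p'-p)}Q(p',z)\le Q(p,z)\le Q(p',z).\tag{12}$$

*The rule.* Fix $A\subseteq\{3,\dots,q\}$ of size $\lfloor q/2\rfloor-1$. For $a=1,2$ put $y^a_i=\mathbf 1[x_i\in A\cup\{a\}]$, and let $\hat p=\frac1n\sum_iy^2_i$. Define
$$f(x)=\begin{cases}1&\text{if }\omega(y^1)\ge\theta(\hat p),\\2&\text{otherwise.}\end{cases}$$
Changing a vote to $1$ can only increase $y^1$ and decrease $y^2$. Changing a vote to $2$ does the opposite. So $f$ is monotone, and it has the required symmetry.

*The window.* Put $p_a=\mu(A)+\mu_a$ for $a=1,2$, and let
$$\eta=\frac1{100w},\qquad\delta=\min\Big\{\frac1{20},\frac{\log(1/\varepsilon)}{100w}\Big\}.$$
Suppose that
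$$0.4\le p_2\le0.6,\qquad0\le\mu_2-\mu_1\le\delta.\tag{13}$$
By Hoeffding's inequality, $\zeta:=\mathbb P[|\hat p-p_2|>\eta]\le2e^{-2n\eta^2}$. Since $w\le C\Lambda$, we have $\zeta\le e^{-w}/20$ once $n\ge C$. By (11) and (12),
$$F_1\le Q(p_1,p_2-\eta)+\zeta\le Q(p_2,p_2-\eta)+\zeta\le0.55\,e^{0.03}+0.05<\tfrac23,$$
$$F_1\ge Q(p_1,p_2+\eta)-\zeta\ge\tfrac12e^{-3w(\delta+\eta)}-\zeta\ge0.43\,e^{-3w\delta}\ge0.43\,\varepsilon^{0.03}\ge\varepsilon .$$
The last step uses $\varepsilon\le1/3$. So (13) implies $\varepsilon\le F_1\le1-\varepsilon$.

*Its volume.* Put $\sigma=\mu_1+\mu_2$ and
$$\mathcal E=\big\{\mu:\ |\mu(A)+\sigma/2-1/2|\le0.05,\ \ \sigma\le8/q\big\}.$$
We claim that $\gamma(\mathcal E)\ge c$ for all $q$. Under $\gamma$, $\sigma$ has mean $2/q$, while $\mu(A)$ has mean $|A|/q$ and variance at most $1/(4q)$. Markov's and Chebyshev's inequalities give $\gamma(\mathcal E)\ge1/2$ for large $q$. It remains to see that $\gamma(\mathcal E)>0$ for each fixed $q$. For $q=2$ we have $\mathcal E=\Delta$, and for $q=3$ we have $\mathcal E=\{\mu_3\le0.1\}$. For $q\ge4$, $\mathcal E$ contains a neighbourhood in $\Delta$ of a point with $\sigma=0$ and $\mu(A)=1/2$.

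The event $\mathcal E$ is determined by $\mu_3,\dots,\mu_q$. Given these, $\mu_2-\mu_1$ is uniform on $[-\sigma,\sigma]$. On $\mathcal E$, the second condition in (13) implies the first. So the set defined by (13) has measure at least
$$\tfrac12\gamma(\mathcal E)\min\{1,q\delta/8\}\ge c\min\{1,q\log(1/\varepsilon)/\Lambda\}.$$
This proves part (b). ∎

## 5. Proof of Theorem 2

The hypothesis bounds each $I_i$ on average. We use monotonicity to bound all the $I_i$ simultaneously on most of $\Delta$.

Put $L=\log(1/\tau)$ and $\rho=\tau^{1/(4q)}$. We may assume $L\ge C_0q^2$ for a large absolute constant $C_0$, since otherwise the bound is trivial. Then $q\rho\le1/2$ and $16\sqrt\rho\le\rho^{1/4}$.

Let $\mu^{(a)}=(1-\rho)\mu+\rho e_a$ and
$$\Phi_a(\mu)=F_a(\mu^{(a)})-F_a(\mu)\ge0,\qquad\Phi=\sum_a\Phi_a .$$
The map $\mu\mapsto\mu^{(a)}$ sends $\Delta$ injectively into itself with Jacobian $(1-\rho)^{q-1}$. Since $\sum_aF_a=1$,
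$$\int\Phi\,d\gamma\le(1-\rho)^{-(q-1)}-1\le2q\rho .$$

Call $\mu$ *good* if $\min_b\mu_b\ge\rho$ and $\Phi(\mu)\le\sqrt\rho$. We have $\gamma(\mu_b<\rho)\le q\rho$ for each $b$. By Markov's inequality and $q\le\sqrt L$, the points that are not good have measure at most
$$q^2\rho+2q\sqrt\rho\le2q^2e^{-\sqrt L/8}\le Cq^2/L .\tag{14}$$

Fix a good $\mu$. The box
$$\mathcal B_a=\{\nu\in\Delta:(1-\rho)\mu_b\le\nu_b\le\mu_b\text{ for all }b\ne a\}$$
has measure $(q-1)!\prod_{b\ne a}(\rho\mu_b)\ge(q-1)\rho^{2q}$. Every $\nu\in\mathcal B_a$ satisfies $\mu\preceq_a\nu\preceq_a\mu^{(a)}$. By (1),
$$(F_a^i-F_a)(\mu)\le(F_a^i-F_a)(\nu)+\Phi_a(\mu).$$
Average this over $\nu\in\mathcal B_a$. Since $F^i_a-F_a\ge0$, its integral over $\mathcal B_a$ is at most its integral over $\Delta$. Summing over $a$ and using (2), we get for every $i$
$$I_i(\mu)\le\frac{\int I_i\,d\gamma}{(q-1)\rho^{2q}}+\Phi(\mu)\le\rho^{2q}+\sqrt\rho\le2\sqrt\rho .$$

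By (9), at this $\mu$ we have $J_i(g_a)\le\rho^{1/4}$ for all $i$ and $a$. Apply Lemma 6 with $s=0$ to each $g_a$, and sum using (9) and (10). This gives $u\le CqI/L$ at every good point. By Proposition 4, the good part of $U_\varepsilon$ has measure at most $Cq^2\log(1/\varepsilon)/L$. Together with (14), this proves the bound, and hence the "if" direction.

For the converse, note that
$$\mu_a(F_a^i-F_a)=\mathbb E\big[(g_a-F_a)\mathbf 1_{x_i=a}\big]\le\mathbb E(g_a-F_a)_+=F_a(1-F_a).$$
Since $\sum_aF_a(1-F_a)\le1-(1-u)^2\le2u$, we get $I_i\le2u/\min_b\mu_b$. Also $I_i\le q-1$. Hence
$$\max_i\psi_i\le\gamma(U_\varepsilon)+\int\min\Big\{1,\frac{2\varepsilon}{\min_b\mu_b}\Big\}\,d\gamma .$$
The integral does not depend on the rule. For fixed $q$ it tends to $0$ with $\varepsilon$, by dominated convergence. ∎

## 6. Proof of Theorem 3

Fix $a$, and let $\pi$ be the uniform distribution on $[q]$. Let
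$$\partial=2D_a-\frac1q\sum_bD_b,$$
which is differentiation in the direction $2e_a-\mu-\pi$.

Consider an $i$-fibre on which $g_a$ is nonconstant, and let $Z_i$ be the set of votes $b$ with $g_a(x^{i\to b})=0$. This set is nonempty, and $a\notin Z_i$ by monotonicity. The product rule gives
$$\partial F_a=\sum_i\mathbb E\big[\mu(Z_i)+\pi(Z_i);\ g_a\text{ is nonconstant on the }i\text{-fibre}\big].$$
On such a fibre $\mu(Z_i)=1-h_i$ and $\pi(Z_i)\ge1/q$. Splitting the series for $\phi_s$ at $\ell=\lceil\log_2q\rceil$ gives
$$\phi_s(h)\le C(\log q)^{1+s}(1-h+1/q).$$
So $J(g_a)\le C(\log q)^{1+s}\,\partial F_a$, and Theorem 5 yields
$$\partial F_a\ge c\kappa\,F_a(1-F_a)\qquad\text{throughout }\Delta.\tag{15}$$

*(a)* We may assume $F_a(\mu)<1$. For $0\le t\le\delta/2$ put $\mu^t=\mu-t(2e_a-\mu-\pi)$. For $b\ne a$ we have $\mu^t_b\ge0$ and
$$\mu^t_a-\mu^t_b=(1+t)(\mu_a-\mu_b)-2t\ge0 .$$
In particular $\mu^t\in\Delta$. Let $\nu$ be $\mu^t$ with entries $a$ and $b$ exchanged. Then $\nu\preceq_a\mu^t$, so fairness and (1) give $F_b(\mu^t)=F_a(\nu)\le F_a(\mu^t)$. Hence $F_a(\mu^t)\ge1/q$.

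Since $2e_a-\mu^t-\pi=(1+t)(2e_a-\mu-\pi)$, we have
$$\frac d{dt}F_a(\mu^t)=-\frac{(\partial F_a)(\mu^t)}{1+t},\qquad\text{where }1+t\le\tfrac32.$$
By (15), $\log\frac{1-F_a}{F_a}$ increases along this path at rate at least $c\kappa$. At $t=\delta/2$ it is at most $\log(q-1)$. Therefore $1-F_a(\mu)\le(q-1)e^{-c\kappa\delta}$.

*(b)* Let $\beta=\log\frac{1-\varepsilon}\varepsilon$, and let $H$ be $\log\frac{F_a}{1-F_a}$ truncated to $[-\beta,\beta]$. This function is Lipschitz. By (15), $\partial H\ge c\kappa\,\mathbf 1[\varepsilon\le F_a\le1-\varepsilon]$ almost everywhere. By (3), $|\int D_bH\,d\gamma|\le2(q-1)\beta$ for every $b$, so $\int\partial H\,d\gamma\le6(q-1)\beta$. Comparing the two bounds proves (b). ∎
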